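\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ddb}{i\partial\overline{\partial}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\im}{Im}

\title[A SHORT PROOF OF UNIQUE ERGODICITY]
{A SHORT PROOF OF UNIQUE ERGODICITY FOR SINGULAR FOLIATIONS OF $\mathbb{P}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\F$ be a holomorphic foliation of $\PP$ with no algebraic leaf, and let $X$
be a closed invariant set whose singular points are hyperbolic. Forn\ae ss and
Sibony proved that $X$ directs exactly one positive harmonic current of mass one.
We give a short, self-contained proof. The main point is that the
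self-intersection of such a current vanishes as soon as its Lelong numbers do.
This follows from the Lelong--Jensen formula and an inequality of linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic foliation $\F$ of $\PP$ has a finite set $E$ of singular points
and, in general, no algebraic leaf. Harmonic currents then play the part of
invariant measures. The aim of this note is a short proof of the theorem of
Forn\ae ss and Sibony \cite{FS10} on the uniqueness of these currents.

\medskip

We begin with the definitions. Leaves are taken in $\PP\setminus E$, and a leaf is
\emph{algebraic} if its closure is an algebraic curve. A closed set $X$ is
\emph{invariant} if $X\setminus E$ is a nonempty union of leaves. The
Fubini--Study form $\omega$ is normalized by $\int\omega^2=1$, and the mass of a
positive $(1,1)$-current $T$ is $\|T\|=\int T\wedge\omega$.

\begin{definition}
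A singular point is \emph{hyperbolic} if $\F$ is defined near it by a vector
field whose linear part has two nonzero eigenvalues with nonreal ratio.
\end{definition}

Such points have a linear normal form, see \cite{IY}.

\begin{theorem}[Poincar\'e]\label{poincare}
Near a hyperbolic singular point there are holomorphic coordinates $(z,w)$,
centered at that point, in which $\F$ is given by $z\,dw-\lambda w\,dz=0$ with
$\lambda\notin\mathbb{R}$.
\end{theorem}

\begin{definition}
A positive $(1,1)$-current $T$ on $\PP$ is \emph{harmonic} if $\ddb T=0$. It is
\emph{directed by $X$} if it is supported on $X$ and $T\wedge\Omega=0$ for every
local holomorphic $1$-form $\Omega$ defining $\F$.
\end{definition}

In a flow box with plaques $V_\alpha=\{w=\alpha\}$, a directed positive harmonic
current disintegrates as
\begin{equation}\label{box}
T=\int h_\alpha\,[V_\alpha]\,d\mu(\alpha).
\end{equation}
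Here $\mu$ is a positive measure and the $h_\alpha$ are nonnegative harmonic
functions depending measurably on $\alpha$, see \cite{BS} and
\cite[Proposition 2.3]{DNS12}.

\medskip

Harmonic measures for foliations without singularities go back to Garnett
\cite{G}. Berndtsson and Sibony \cite{BS} constructed directed harmonic currents
in the presence of singularities. For invariant sets containing no singular
point, uniqueness was proved by Forn\ae ss and Sibony \cite{FS05}, and by a
probabilistic method by Deroin and Kleptsyn \cite{DK}. The result we prove is the
Main Theorem of \cite{FS10}.

\begin{theorem}[MAIN THEOREM]\label{main}
Let $\F$ be a holomorphic foliation of $\PP$ with no algebraic leaf. Let $X$ be a
closed invariant set such that every point of $X\cap E$ is hyperbolic. Then
exactly one positive harmonic current of mass one is directed by $X$.
\end{theorem}

The proof in \cite{FS10} rests on the energy and intersection theory of
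\cite{FS05}. It shows that $T$ has zero self-intersection by locating the points
where leaves meet slightly moved leaves, and this requires cutting a neighborhood
of each singular point into many regions. Dinh, Nguy\^en and Sibony \cite{DNS22}
found a more conceptual proof, valid on compact K\"ahler surfaces when there is
no directed positive closed current. They build a theory of tangent currents to
$T\otimes T$ along the diagonal, prove a formula for their mass, and show that
they vanish by a further study of the leaves near the singular points.

\medskip

We also show that the self-intersection is zero, but we deduce this from the
vanishing of the Lelong numbers of $T$. Near a linear singular point, the angle
between the leaves through $x$ and $y$ is comparable to $|x\wedge y|/(|x||y|)$.
We bound its square by two terms, each containing an integrand of the
Lelong--Jensen formula, one centered at the singular point and the other at $x$.
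After a mean over the scales, only Lelong numbers are left. This estimate, in
Section 4, is the new step. It counts no intersection points and treats the
separatrices like any other leaf. Moreover we multiply only smooth forms, so that
neither the intersection theory of \cite{FS05} nor that of \cite{DNS22} is needed.

\medskip

The other steps adapt known ideas, and we prove them in full. The regularization
by $U(3)$ and the Hodge-theoretic argument of Section 5 come from \cite{FS05}.
Showing first that the difference of two currents is closed, and taking a mean
over the scales, both occur in \cite{DNS22}. Lemma \ref{leaf} is in \cite{FS10},
and our proof follows Dinh and Sibony \cite[Proposition 2.6]{DS}. Proposition
\ref{lelong} is a theorem of Nguy\^en \cite{N}. We use, as he does, the Poisson
formula on a sector from \cite{FS10}, and we obtain his bound for the kernel
without distinguishing cases. Existence is proved by the Hahn--Banach argument of
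\cite{Su,BS}.

Apart from Theorem \ref{poincare}, formula \eqref{box} and textbook facts, we
quote only the extension theorem of Skoda \cite{Sk}: a positive closed current of
finite mass on the complement of a finite set in $\PP$ remains closed when it is
extended by zero.

\section{Proof of the Main Theorem: the local study}

Let $\F$ and $X$ be as in Theorem \ref{main}, and let $T$ be a positive harmonic
current directed by $X$. We write $a\lesssim b$ if $a\leq Cb$, and $a\sim b$ if
$a\lesssim b\lesssim a$. The constants may depend on $\F$, $T$ and the charts.

By a \emph{chart} we mean holomorphic coordinates $x=(z,w)$ on a neighborhood of
the closed bidisc of radius $4$, of one of two kinds. In a \emph{flow box} the
plaques are $\{w=\alpha\}$. In a \emph{singular chart} the leaves are tangent to
the vector field $Ax=(z,\lambda w)$, with $\lambda\notin\mathbb{R}$. By Theorem
\ref{poincare} and a dilation, every point of $X$ is the center of a chart.

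In a chart, let $v(x)$ be a unit vector tangent to the leaf through $x\notin E$.
Put $|a\wedge b|=|a_1b_2-a_2b_1|$ for $a,b\in\mathbb{C}^2$, and
$$
m=T\wedge\ddb|x|^2,\qquad \nu(x,r)=r^{-2}\,m(B(x,r)),
$$
where $B(x,r)$ is the open ball. Since $T$ is directed, we have outside $E$
\begin{equation}\label{levi}
T\wedge\ddb\phi=\Big(\sum_{j,k}\phi_{j\bar k}\,v_j\overline{v}_k\Big)\,m
\end{equation}
for every smooth function $\phi$. The first lemma is the Lelong--Jensen formula,
see \cite{Sk}.

\begin{lemma}\label{jensen}
The current $T$ has no mass at points. For $|x|\leq2$ and $0<r\leq2$,
\begin{equation}\label{LJ}
\int_{B(x,r)}\frac{|(y-x)\wedge v(y)|^2}{|y-x|^4}\,dm(y)\leq\nu(x,r)\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi_r(y)$ be $\log|y-x|^2$ outside $B(x,r)$ and $\log r^2+|y-x|^2/r^2-1$
inside. For $s<r$, the function $\phi_r-\phi_s$ has compact support and Lipschitz
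first derivatives. Testing $\ddb T=0$ on its mollifications gives
$$
\nu(x,r)-\nu(x,s)=\int_{s\leq|y-x|<r}T\wedge\ddb\log|y-x|^2
$$
when the two spheres carry no mass, and then for all $s<r$ by continuity from the
left. The right side is nonnegative, so $\nu(x,r)\leq\nu(x,2)\lesssim1$. In
particular $m(\{x\})=0$. By \eqref{levi}, the measure on the right is the one
integrated in \eqref{LJ}. Let $s\to0$.
\end{proof}

We shall twice use the function given in homogeneous coordinates by
$$
u(x)=\sum_{p\in E}\log\frac{|x\wedge p|^2}{|x|^2|p|^2}\leq0 .
$$
It is smooth outside $E$, tends to $-\infty$ at $E$, and satisfies
$\ddb u\geq-C\omega$.

\begin{lemma}\label{leaf}
The current $T$ has no mass on any leaf.
\end{lemma}

\begin{proof}
Suppose that $T$ has mass on a leaf $L$. A flow box contains at most countably
many plaques of $L$. So by \eqref{box} the restriction of $T$ to $L$ is $h[L]$,
where $h\geq0$ is harmonic on $L$ and $0<\int_Lh\,\omega<\infty$. Put
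$\phi=\log(1+h)$. Then $0\leq\phi\leq h$ and
$$
\sigma:=-\ddb\phi=\frac{i\partial h\wedge\dbar h}{(1+h)^2}\geq0 .
$$
If $\chi\geq0$ is smooth with compact support in $\PP\setminus E$, then
$$
\int_L\chi\,\sigma=-\int_L\phi\;\ddb\chi .
$$
Indeed, by a partition of unity we may assume that $\chi$ is supported in a flow
box. We integrate by parts on each plaque and add; the series on the right
converges absolutely.

Take $\chi=\theta(u/k)$, where $\theta$ is smooth, convex and nondecreasing,
$\theta=0$ on $(-\infty,-1]$ and $\theta(0)=1$. Then $\ddb\chi\geq-C'\omega/k$,
so $\int_L\chi\,\sigma\leq(C'/k)\int_Lh\,\omega$. As $k\to\infty$ we have
$\chi\to1$ on $L$, and Fatou's lemma gives $\sigma=0$.

Hence $h$ is a positive constant and $L$ has finite area. Each flow box therefore
contains only finitely many plaques of $L$, so $L$ is an analytic subset of
$\PP\setminus E$. By the theorems of Remmert--Stein and Chow, $L$ is algebraic.
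This is excluded.
\end{proof}

\begin{proposition}\label{lelong}
The Lelong numbers of $T$ vanish: $\nu(x,r)\to0$ as $r\to0$, for every $x$.
\end{proposition}

\begin{proof}
The assertion does not depend on the coordinates, so we assume that $x\in X$ is
the center of a chart. In a flow box, normalize \eqref{box} by $h_\alpha(0)=1$.
Harnack's inequality gives $\nu(0,r)\lesssim\mu(\{|\alpha|<r\})$, and this tends
to $0$ by Lemma \ref{leaf}.

Consider now a singular chart. Since $\lambda\notin\mathbb{R}$, the equations
$$
|z|=e^{-\im\zeta},\qquad |w|=e^{-\im(\lambda\zeta)}
$$
define a smooth proper map $\zeta:\{zw\neq0\}\to\mathbb{C}$. Put
$\delta(\zeta)=\min(\im\zeta,\im(\lambda\zeta))$, so that
$\max(|z|,|w|)=e^{-\delta}$. Along the orbit
$t\mapsto(e^{it}z,e^{i\lambda t}w)$, $t\in\mathbb{C}$, of the field $iAx$, the
map $\zeta$ increases by $t$. So for every test function $\phi$ on
$\{\delta>-1\}$, formula \eqref{levi} gives
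$$
0=\int T\wedge\ddb(\phi\circ\zeta)
 =\frac14\int(\Delta\phi)\circ\zeta\;\frac{dm}{|Ax|^2}.
$$
By Weyl's lemma, the image of the measure $|Ax|^{-2}m$ under $\zeta$ has a
harmonic density $H\geq0$ on $\{\delta>-1\}$, with respect to the area $da$. By
Lemmas \ref{jensen} and \ref{leaf}, $m$ has no mass on the axes. As
$|Ax|\sim e^{-\delta}$, we get
\begin{equation}\label{mass}
m\big(\{\max(|z|,|w|)<e^{-s}\}\big)\sim\int_{\delta>s}e^{-2\delta}H\,da,
\qquad s\geq-1 .
\end{equation}
Let $M(t)$ be the integral of $H$ over $\{\delta=t\}$ with respect to length. By
\eqref{mass}, $\nu(0,e^{-s})\lesssim\sup_{t\geq s}M(t)$. So it is enough to show
that $M(t)\to0$ as $t\to\infty$.

The set $S=\{\delta>0\}$ is the intersection of two half planes with distinct
boundary lines. After a rotation, $S=\{0<\arg\zeta<\pi/\gamma\}$ with $\gamma>1$.
For $\zeta,\xi\in\overline S$ we have
\begin{equation}\label{homog}
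\im\zeta^\gamma\sim\delta(\zeta)|\zeta|^{\gamma-1},\qquad
|\zeta^\gamma-\xi^\gamma|\sim|\zeta-\xi|\,(|\zeta|+|\xi|)^{\gamma-1}.
\end{equation}
The first relation is clear in polar coordinates. The second holds because
$(\zeta^\gamma-\xi^\gamma)/(\zeta-\xi)$ extends to a continuous function without
zeros on $\overline S\times\overline S\setminus\{(0,0)\}$, homogeneous of degree
$\gamma-1$.

By \eqref{mass}, $H$ is integrable on $\{|\delta|<1\}$. The mean value property
then gives $\int_{\partial S}H\,|d\xi|<\infty$. A nonnegative harmonic function
on the upper half plane, continuous up to the real axis, is the Poisson integral
of its boundary values plus a nonnegative multiple of the imaginary part.
Transporting this by $\zeta\mapsto\zeta^\gamma$, we obtain on $S$
$$
H(\zeta)=c\im\zeta^\gamma+\int_{\partial S}P(\zeta,\xi)H(\xi)\,|d\xi|,\qquad
P(\zeta,\xi)=\frac{\gamma}{\pi}\,
\frac{|\xi|^{\gamma-1}\im\zeta^\gamma}{|\zeta^\gamma-\xi^\gamma|^2},
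$$
with $c\geq0$. Since $\im\zeta^\gamma$ is not integrable on $\{0<\delta<1\}$, we
have $c=0$.

If $\delta(\zeta)=t>0$ and $\xi\in\partial S$, then $|\zeta|\gtrsim t$ and
$|\zeta-\xi|\gtrsim t$. So \eqref{homog} gives
$$
P(\zeta,\xi)\lesssim\Big(\frac{|\xi|}{t+|\xi|}\Big)^{\gamma-1}
\frac{t}{t^2+|\zeta-\xi|^2}.
$$
The last factor has integral at most $\pi$ along any line, and $\{\delta=t\}$
consists of two half lines. Therefore
$$
M(t)\lesssim\int_{\partial S}\Big(\frac{|\xi|}{t+|\xi|}\Big)^{\gamma-1}
H(\xi)\,|d\xi| .
$$
Since $\gamma>1$, this tends to $0$ by dominated convergence.
\end{proof}

We now regularize $T$. Give the $9$-dimensional group $U(3)$ a bi-invariant
metric and its Haar probability measure $dg$. Choose smooth functions
$0\leq\rho_\epsilon\lesssim\epsilon^{-9}$ of integral one, supported within
distance $\epsilon$ of the identity, and put
$$
T_\epsilon=\int\rho_\epsilon(g)\,g_*T\,dg .
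$$
The group acts transitively on $\PP$ and preserves $\omega$. Hence $T_\epsilon$
is a smooth positive form of mass $\|T\|$, and $T_\epsilon\to T$ weakly. The
operation is linear and commutes with $\partial$ and $\dbar$. The Main Theorem
will be deduced in Section 5 from the following estimate.

\begin{theorem}\label{key}
For every positive harmonic current $T$ directed by $X$,
$$
\liminf_{\epsilon\to0}\int T_\epsilon\wedge T_\epsilon=0 .
$$
\end{theorem}

\section{Proof of Theorem \ref{key} away from the singular points}

Fix finitely many charts whose unit balls cover $X$. In each of them define, for
$0<\epsilon<1$,
$$
J(\epsilon)=\frac{1}{\epsilon^4}\iint_{|x|<1,\ |y-x|<\epsilon}
\big(\epsilon^2+|v(x)\wedge v(y)|^2\big)\,dm(x)\,dm(y).
$$

\begin{lemma}\label{reduce}
There is a constant $C$ such that
$\int T_\epsilon\wedge T_\epsilon\lesssim\sum J(C\epsilon)$ for small $\epsilon$,
the sum being over the charts.
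\end{lemma}

\begin{proof}
Moving one of the two averages to the other factor, we get
$$
\int T_\epsilon\wedge T_\epsilon=\int T\wedge\widetilde T,\qquad
\widetilde T=\int\kappa(g)\,g_*T\,dg,
$$
where $\kappa(g)=\int\rho_\epsilon(g')\rho_\epsilon(g'g)\,dg'$. The function
$\kappa$ is smooth, is $O(\epsilon^{-9})$, and is supported within distance
$2\epsilon$ of the identity.

In this proof only, define $m$, $v$ and the norms by means of $\omega$; this
changes $J$ by a bounded factor. For a $(1,1)$-form $\psi$ and a unit tangent
vector $a$, let $\psi(a)$ be the ratio $\psi/\omega$ on the complex line spanned
by $a$. Thus $\int T\wedge\psi=\int\psi(v)\,dm$. Let $\sigma_{x,y}$ be the
invariant probability measure on $\{g:gy=x\}$, which is a coset of a
$5$-dimensional subgroup. Disintegrating $dg$ under $g\mapsto gy$ gives
$$
\int\widetilde T\wedge\psi
=\iiint\kappa(g)\,\psi(g_*v(y))\,d\sigma_{x,y}(g)\,\omega^2(x)\,dm(y).
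$$
For a unit vector $b$ we have $\psi(b)\,\omega^2=2\,\theta_b\wedge\psi$, where
$\theta_b$ is the $(1,1)$-form with $\theta_b(a)=|a\wedge b|^2$. So the value of
the smooth form $\widetilde T$ at $x$ is
$2\iint\kappa(g)\,\theta_{g_*v(y)}\,d\sigma_{x,y}(g)\,dm(y)$, and
$$
\int T_\epsilon\wedge T_\epsilon
=2\iiint\kappa(g)\,|v(x)\wedge g_*v(y)|^2\,d\sigma_{x,y}(g)\,dm(x)\,dm(y).
$$

Let $x$ lie in the unit ball of a chart. If $\kappa(g)\neq0$, then $g$ is within
$O(\epsilon)$ of the identity in the $C^1$ norm. So $gy=x$ implies
$|y-x|<C\epsilon$ and, in the chart,
$|v(x)\wedge g_*v(y)|\lesssim\epsilon+|v(x)\wedge v(y)|$. Finally
$\int\kappa\,d\sigma_{x,y}\lesssim\epsilon^{-9}\epsilon^5=\epsilon^{-4}$.
\end{proof}

Call a function $f\geq0$ on $(0,1)$ \emph{negligible} if
$$
\int_\eta^1f(\epsilon)\,\frac{d\epsilon}{\epsilon}=o\big(\log(1/\eta)\big)
\quad\text{as }\eta\to0 .
$$
A bounded function tending to $0$ at $0$ is negligible. A finite sum of
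negligible functions is negligible, and so has lower limit $0$ at $0$. By Lemma
\ref{reduce}, Theorem \ref{key} will follow if $J$ is negligible in each chart.

The term $\epsilon^2$ contributes $\int_{|x|<1}\nu(x,\epsilon)\,dm(x)$ to $J$.
This is bounded by \eqref{LJ}, and it tends to $0$ by Proposition \ref{lelong}
and dominated convergence. In a flow box $v$ is constant, so there is no other
term and $J$ is negligible.

\section{Proof of Theorem \ref{key} close to a singular point}

It remains to treat the term $|v(x)\wedge v(y)|^2$ in a singular chart. Here
$v(x)=Ax/|Ax|$ and $Ax\wedge Ay=\lambda\,x\wedge y$, so
\begin{equation}\label{angle}
|v(x)\wedge v(y)|\lesssim\frac{|x\wedge y|}{|x|\,|y|}.
\end{equation}

The pairs with $|x|\leq2\epsilon$ contribute at most
$\epsilon^{-4}m(B(0,3\epsilon))^2=81\,\nu(0,3\epsilon)^2$. This is negligible by
Proposition \ref{lelong}.

For the other pairs we have $|y-x|<\epsilon<|x|/2$, so $|y|\sim|x|$. Computing
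the determinant in an orthonormal basis whose first vector is $v(y)$, we find
$$
|x\wedge y|=|(y-x)\wedge y|\leq|y-x|\,|y\wedge v(y)|+|y|\,|(y-x)\wedge v(y)| .
$$
Together with \eqref{angle}, this gives
\begin{equation}\label{split}
|v(x)\wedge v(y)|^2\lesssim
\epsilon^2\,\frac{|y\wedge v(y)|^2}{|y|^4}+\frac{|(y-x)\wedge v(y)|^2}{|x|^2}.
\end{equation}

For the first term of \eqref{split} we integrate first in $x$. Its contribution
to $J(\epsilon)$ is at most
$$
\int_{|y|<2}\nu(y,\epsilon)\,\frac{|y\wedge v(y)|^2}{|y|^4}\,dm(y).
$$
The measure against which $\nu(y,\epsilon)$ is integrated is finite, by
\eqref{LJ} centered at $0$. The functions $\nu(y,\epsilon)$ are uniformly bounded
and tend to $0$ pointwise. So this contribution is negligible.

Let $K(\epsilon)$ be the contribution of the second term of \eqref{split}. We
integrate first in $\epsilon$, using
$\int_{|y-x|}^\infty\epsilon^{-5}d\epsilon=\frac14|y-x|^{-4}$:
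$$
\int_\eta^1K(\epsilon)\,\frac{d\epsilon}{\epsilon}\leq
\int_{\eta<|x|<1}\bigg(\int_{B(x,1)}
\frac{|(y-x)\wedge v(y)|^2}{|y-x|^4}\,dm(y)\bigg)\frac{dm(x)}{|x|^2}.
$$
The inner integral is uniformly bounded, by \eqref{LJ} centered at $x$. Cutting
the outer one into dyadic shells, we get
$$
\int_\eta^1K(\epsilon)\,\frac{d\epsilon}{\epsilon}\lesssim
\sum_{0\leq k\leq\log_2(1/\eta)}\nu(0,2^{-k})=o\big(\log(1/\eta)\big),
$$
by Proposition \ref{lelong}. Thus $K$ is negligible, and Theorem \ref{key} is
proved. \qed

\section{End of the proof of the Main Theorem}

\begin{proof}[Existence]
The positive currents of mass one directed by $X$ form a weakly compact convex
set. It contains the Dirac current $\psi\mapsto\psi(v(x))$ for each
$x\in X\setminus E$, in the notation of the proof of Lemma \ref{reduce}. Suppose
that it contains no harmonic current. By the Hahn--Banach theorem there is a
smooth real function $\phi$ with $\int T\wedge\ddb\phi\geq1$ for every $T$ in
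this set. Hence $\ddb\phi\geq\omega$ along the leaves in $X$. For small $c>0$,
the function $\phi+cu$ is then strictly subharmonic on these leaves. But it tends
to $-\infty$ at $E$, so it attains a maximum on $X\setminus E$. This contradicts
the maximum principle.
\end{proof}

\begin{proof}[Uniqueness]
Let $T$ and $T'$ be positive harmonic currents of mass one directed by $X$. Put
$R=T-T'$ and $R_\epsilon=T_\epsilon-T'_\epsilon$.

We first show that $R$ is closed. The $(2,1)$-form $\partial R_\epsilon$ is
$\dbar$-closed and $H^{2,1}(\PP)=0$. So
$\partial R_\epsilon=-\dbar f_\epsilon$ for a smooth $(2,0)$-form $f_\epsilon$.
The form $\Theta=R_\epsilon+f_\epsilon+\overline{f}_\epsilon$ is closed, and
$\int\Theta\wedge\omega=\|T\|-\|T'\|=0$. Since $H^2(\PP)$ is spanned by $\omega$,
the form $\Theta$ is exact, and $\int\Theta\wedge\Theta=0$. That is,
$$
2\int f_\epsilon\wedge\overline{f}_\epsilon=-\int R_\epsilon\wedge R_\epsilon
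\leq\int(T+T')_\epsilon\wedge(T+T')_\epsilon ,
$$
where the inequality holds because $T_\epsilon$ and $T'_\epsilon$ are positive.
The integral on the left is the square of the $L^2$ norm of $f_\epsilon$. By
Theorem \ref{key}, applied to $T+T'$, we have $f_\epsilon\to0$ in $L^2$ along a
sequence $\epsilon\to0$. Hence $\partial R=0$, and $dR=0$ since $R$ is real.

In a flow box, write $T$ and $T'$ in the form \eqref{box} with a common measure
$\mu$ and with densities $h_\alpha$ and $h'_\alpha$. The equation
$\partial R=\int\partial(h_\alpha-h'_\alpha)\wedge[V_\alpha]\,d\mu(\alpha)=0$
says that $h_\alpha-h'_\alpha$ is constant on $V_\alpha$ for almost every
$\alpha$. So the current
$$
R^+=\int\max(h_\alpha-h'_\alpha,0)\,[V_\alpha]\,d\mu(\alpha)
$$
is closed. It is the directed current for which $R^+\wedge\omega$ is the positive
part of the measure $R\wedge\omega$. It is therefore well defined on
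$\PP\setminus E$, and $0\leq R^+\leq T$. By Skoda's theorem, it extends by zero
to a positive closed current on $\PP$, directed by $X$.

The closed form $(R^+)_\epsilon$ is cohomologous to $\|R^+\|\,\omega$, so
$\int(R^+)_\epsilon\wedge(R^+)_\epsilon=\|R^+\|^2$ for all $\epsilon$. Theorem
\ref{key}, applied to $R^+$, gives $R^+=0$. Thus $T\leq T'$. The two currents
have the same mass, so $T=T'$.
\end{proof}

\begin{remark}
The theorem is also asserted in \cite{FS10} for a compact set $X\subset\PP$ which
is a $C^1$ lamination outside a finite set $E$, has no algebraic leaf, and near
each point of $E$ is a sublamination of a linear hyperbolic foliation. Directed
harmonic currents are then those of the form \eqref{box}; for their existence see
\cite{BS,FS05}. The proof of uniqueness applies with one change. In a flow box
the plaques are graphs $w=f_\alpha(z)$ with
$|f_\alpha-f_\beta|\sim|\alpha-\beta|$, and $v$ is no longer constant. Cauchy's
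estimates give $|v(x)\wedge v(y)|\lesssim|x-y|$, which is absorbed by the term
$\epsilon^2$ in $J$.
\end{remark}

\begin{remark}
Sections 3 and 4 use only the conclusion of Proposition \ref{lelong} and the
estimate \eqref{angle}. Near any singular point with invertible linear part, $\F$
is defined by a field $A(x)x$, where $A(x)$ is an invertible holomorphic matrix.
Then \eqref{angle} holds with an additional term $|x-y|$, which is absorbed in
the same way. So if all singular points of a foliation of $\PP$ have invertible
linear part, at most one directed positive harmonic current of mass one has zero
Lelong number at every point.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BS} B. Berndtsson and N. Sibony, \emph{The $\overline\partial$-equation
on a positive current}, Invent. Math. \textbf{147} (2002), 371--428.

\bibitem{DK} B. Deroin and V. Kleptsyn, \emph{Random conformal dynamical
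systems}, Geom. Funct. Anal. \textbf{17} (2007), 1043--1105.

\bibitem{DNS12} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Heat equation and
ergodic theorems for Riemann surface laminations}, Math. Ann. \textbf{354}
(2012), 331--376.

\bibitem{DNS22} T.-C. Dinh, V.-A. Nguy\^en and N. Sibony, \emph{Unique ergodicity
for foliations on compact K\"ahler surfaces}, Duke Math. J. \textbf{171} (2022),
2627--2698; arXiv:1811.07450.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Unique ergodicity for foliations in
$\mathbb{P}^2$ with an invariant curve}, Invent. Math. \textbf{211} (2018),
1--38; arXiv:1509.07711.

\bibitem{FS05} J. E. Forn\ae ss and N. Sibony, \emph{Harmonic currents of finite
energy and laminations}, Geom. Funct. Anal. \textbf{15} (2005), 962--1003.

\bibitem{FS10} J. E. Forn\ae ss and N. Sibony, \emph{Unique ergodicity of
harmonic currents on singular foliations of $\mathbb{P}^2$}, Geom. Funct. Anal.
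\textbf{19} (2010), 1334--1377; arXiv:math/0606744.

\bibitem{G} L. Garnett, \emph{Foliations, the ergodic theorem and Brownian
motion}, J. Funct. Anal. \textbf{51} (1983), 285--311.

\bibitem{IY} Yu. Ilyashenko and S. Yakovenko, \emph{Lectures on analytic
differential equations}, Grad. Stud. Math. \textbf{86}, Amer. Math. Soc., 2008.

\bibitem{N} V.-A. Nguy\^en, \emph{Directed harmonic currents near hyperbolic
singularities}, Ergodic Theory Dynam. Systems \textbf{38} (2018), 3170--3187;
arXiv:1411.6421.

\bibitem{Sk} H. Skoda, \emph{Prolongement des courants, positifs, ferm\'es de
masse finie}, Invent. Math. \textbf{66} (1982), 361--376.

\bibitem{Su} D. Sullivan, \emph{Cycles for the dynamical study of foliated
manifolds and complex manifolds}, Invent. Math. \textbf{36} (1976), 225--255.

\end{thebibliography}

\end{document}
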